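\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Thick subcategories on formal schemes]{Perfect complexes on formal schemes and the thick subcategory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{cosa}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FV}{\mathfrak{V}}
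\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\qc}{\mathsf{qc}}
\newcommand{\qct}{\mathsf{qct}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\BG}{\boldsymbol{\Gamma}}
\newcommand{\BL}{\boldsymbol{\Lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\sext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Zar}{Z}

\begin{document}

\begin{abstract}
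Let $\FX$ be a formal scheme of pseudo-finite type over a field, or flat and of pseudo-finite type over a Dedekind domain. It may be singular, non-separated and non-algebraizable. We show that every bounded coherent complex on $\FX$ is approximated to any order by perfect complexes with the same support. We deduce the analogue of Thomason's classification: the thick ideals of strongly dualizable objects of $\D_\qct(\FX)$ correspond to the specialization-closed sets of integral closed formal subschemes of $\FX$. These objects generate a \emph{unital} algebraic stable homotopy category that contains both $\D_\qct(\FX)$ and $\D^\bb_\cc(\FX)$. We classify its localizing ideals and prove that it satisfies the telescope conjecture. The approximation and classification theorems also hold for quasi-compact quasi-separated rigid analytic spaces.
\end{abstract}

\maketitle

\section*{Introduction}

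The axioms of Hovey, Palmieri and Strickland \cite{hps} provide a common setting for the structural questions of stable homotopy theory. Given a category that satisfies them, one asks for its thick subcategories, for its Bousfield localizations, and for those localizations that are smashing. For the derived category of a noetherian ring the answers are due to Hopkins \cite{hop} and Neeman \cite{Nct}. Thomason \cite{th} extended the first of them to schemes. Its geometric content is that every closed subset of a noetherian scheme is the support of a perfect complex.

Alonso, Jerem\'{\i}as, P\'erez and Vale \cite{ajpv} verified the axioms for $\D_\qct(\FX)$, the category of complexes with quasi-coherent torsion homology on a noetherian semi-separated formal scheme $\FX$. They pointed out two defects of this category: its unit is seldom compact, and it does not contain the coherent sheaves. Because of the first, there are more strongly dualizable objects than compact ones, and it is the former that make up a tensor category with unit. The compact objects only see the underlying space of $\FX$. That space classifies the localizing ideals of $\D_\qct(\FX)$ \cite{ajs}, and it is the space recovered in the recent papers \cite{hn} and \cite{mat}. The strongly dualizable objects should see much more. For instance, on a formal scheme over $\mathbb{Z}_p$ they should also see the closed analytic subsets of the generic fibre.

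In topology the same situation occurs for $K(n)$-local spectra. There the classification of thick ideals of dualizable objects is the Hovey--Strickland conjecture; see \cite{bhn} for height two and the preprint \cite{oai} for all heights. For an affine formal scheme $\spf(A)$, the strongly dualizable objects are the perfect complexes of $A$-modules. This is due to Benson, Iyengar, Krause and Pevtsova \cite{bikp} in the local case and to Balmer and Sanders \cite{bs} in general, and it reduces the affine problem to the theorem of Hopkins and Neeman. For the completion of a proper scheme over an adic ring, the existence theorem reduces it to Thomason's. To our knowledge the problem has been open for singular formal schemes in general.

We solve it here for every $\FX$ which is of pseudo-finite type over a field, or flat and of pseudo-finite type over a Dedekind domain. Let $\Zar(\FX)$ be the space of integral closed formal subschemes of $\FX$. Our results are the following.
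\begin{enumerate}
\item For $F \in \D^\bb_\cc(\FX)$ and any $m$, there is a map $P \to F$ with cone in degrees $\leq -m$, where $P$ is perfect and supported on the support of $F$. In particular, every closed formal subscheme is the support of a perfect complex (Theorem \ref{approx} and Corollary \ref{supports}).
\item The strongly dualizable objects of $\D_\qct(\FX)$ are the compact objects of a unital algebraic stable homotopy category $\T(\FX)$, which contains $\D_\qct(\FX)$ and $\D^\bb_\cc(\FX)$ as full subcategories (Proposition \ref{dual} and Theorem \ref{unital}).
\item Their thick ideals correspond to the specialization-closed subsets of $\Zar(\FX)$. The localizing ideals of $\T(\FX)$ correspond to arbitrary subsets, and every smashing ideal is generated by compact objects (Theorem \ref{main}).
\end{enumerate}

The main work lies in (1). On a scheme, approximation is a theorem of Lipman and Neeman \cite[Theorem 4.1]{ln}. Like Thomason's theorem, it is proved by extending perfect complexes from an open subset, as in \cite{tt}. This method is not available on a formal scheme, because even supports do not extend. In the formal projective plane over $k[[t]]$, the graph of a transcendental restricted power series is closed in an affine chart, but it lies in no proper closed subscheme of the whole plane. Nor can we count on having enough vector bundles to write down global Koszul complexes.

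We argue instead by noetherian induction on $\Zar(\FX)$. Multiplying $\FX$ by an integral closed subscheme $\FT$ reduces us to the case in which $\FT$ is a retract of the ambient formal scheme. The retraction provides Koszul complexes on the infinitesimal neighborhoods of $\FT$, though their ranks grow with the neighborhood. We obtain a perfect complex from them by the principle that an invertible operator minus a compact one is Fredholm. Here a map plays the role of a compact operator if it factors locally through a perfect complex. We learned of this way of producing compact objects from Efimov's work on dualizable categories, and our Proposition \ref{extend} adapts \cite[Proposition 3.3]{ef} to coherent complexes.

The hypothesis on $\FX$ is used to bound dimensions and to form the product just mentioned. We do not know whether the results hold for all noetherian formal schemes. In particular, we do not treat those with $p$-torsion in mixed characteristic.

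The paper is organized as follows. The first section introduces $\Zar(\FX)$ and the approximation property. The second contains a ghost lemma, which turns local vanishing of maps into global vanishing. In the third we extend perfect complexes across a closed subset of $\Zar(\FX)$. The fourth treats subschemes with a retraction, and the fifth completes the proof of (1). The sixth contains the stable homotopy category and the classification theorems. The last section deals with rigid analytic spaces.

\section{Supports and approximations}

In this section we fix notation and define the space in which supports will live.

\begin{cosa}\label{charts}
\textbf{Charts}. All formal schemes will be noetherian and will have a finite covering by affine open subsets $\spf(A)$ with $A$ of finite Krull dimension. For a given $\FX$ we fix such a covering, call its members \emph{charts}, and let $d$ be a bound for the dimensions of their rings. A closed subscheme is always a closed formal subscheme, defined by a coherent ideal that need not be open. The subscript $\cc$ indicates coherent homology, and $\Perf(\FX)$ is the category of perfect complexes. An unadorned $\otimes$ is a derived tensor product.

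We use the following standard facts (see \cite[\S 10]{ega1} and \cite[\S 3]{dfs}).
\begin{enumerate}
\item[(a)] On an affine open subset $\FU = \spf(A)$, the functor $F \mapsto F_A := \R\Gamma(\FU, F)$ identifies $\D^-_\cc(\FU)$ with the category of bounded above complexes of finite $A$-modules. It respects homology, tensor products, inverse images and perfect complexes. For $F \in \D^-_\cc$ and $G \in \D^\bb_\cc$, the sheaf $\sext^i(F,G)$ is coherent, with sections $\Ext^i_A(F_A,G_A)$. If finitely many $\spf(A_j)$ cover $\FU$, then $A \to \prod A_j$ is faithfully flat.
\item[(b)] Sheaf cohomology on $\FX$ commutes with filtered direct limits and vanishes in degrees $> d$.
\item[(c)] Coherent ideals satisfy the ascending chain condition.
\end{enumerate}
By (b), if $P$ is perfect then
\begin{equation}\label{vanish}
\Hom(P,N) = 0 \quad \text{for all } N \in \D^\bb_\cc \cap \D^{\leq -m}, \text{ as soon as } m \gg 0.
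\end{equation}
We also use Deligne's formula \cite[Appendix]{rd}. If $I$ is an ideal of a noetherian ring $A$, $U = \spec(A) \setminus V(I)$ and $M \in \D^+(A)$, then
\begin{equation}\label{deligne}
\varinjlim\nolimits_\ell \Hom_{\D(A)}(I^\ell, M) \cong \h^0(U, \widetilde{M}).
\end{equation}
\end{cosa}

\begin{cosa}\label{space}
\textbf{The space $\Zar(\FX)$}. Call a closed subscheme $\FT \subset \FX$ with ideal $\CP$ \emph{integral} if $\CP \neq \CO_\FX$ and if, for coherent ideals, $\CI\CJ \subset \CP$ implies $\CI \subset \CP$ or $\CJ \subset \CP$. This is a global condition, and it depends only on $\FT$. Let $\Zar(\FX)$ be the set of integral closed subschemes. Its closed subsets are by definition the sets $V(\CI) = \{\FT \,/\, \CI \subset \CP\}$.

By (c), every coherent ideal $\CI$ contains a finite product of ideals of points of $V(\CI)$. It follows as for rings that $\Zar(\FX)$ is noetherian and sober, and that $V(\CI) \subset V(\CJ)$ if and only if $\CI$ contains a power of $\CJ$. The closure of the point $\FT$ is $\Zar(\FT)$. The underlying space $|\FX|$ is the closed subset of $\Zar(\FX)$ given by an ideal of definition.

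By a \emph{prime} of $\FX$ we mean a prime ideal $\ip$, open or not, of the ring $A$ of a chart. The largest coherent ideal $\CI$ with $\CI_A \subset \ip$ defines a point $\pi(\ip) \in \Zar(\FX)$. For $W \subset \Zar(\FX)$ we write $\ip \in W$ instead of $\pi(\ip) \in W$. Thus $\ip \in V(\CI)$ means $\CI_A \subset \ip$.
\end{cosa}

\begin{ex}
If $\FX$ is an ordinary scheme, then $\Zar(\FX) = |\FX|$. If $\FX = \spf(A)$, then $\Zar(\FX) = \spec(A)$. If $\FX$ is the completion of a proper scheme $X$ over an adic ring, then $\Zar(\FX) = X$ by the existence theorem.
\end{ex}

\begin{lem}\label{generic}
Let $\FT \in \Zar(\FX)$, with ideal $\CP$.
\begin{enumerate}
\item If a prime $\ip \subset A$ is minimal over $\CP_A$, then $\pi(\ip) = \FT$. In particular, $\pi$ is surjective.
\item For every coherent $\CO_\FT$-module $\CM$ there are an integer $r$ and a proper closed subset $W \subset \Zar(\FT)$ such that $\CM$ is free of rank $r$ at every prime of $\FT$ outside $W$.
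\end{enumerate}
\end{lem}

\begin{proof}
Let $\CI \supset \CP$ be the ideal of $\pi(\ip)$. For large $n$, the coherent ideal $(\CP : \CI^n)$ is the unit ideal at $\ip$, so it is not contained in $\CP$. Hence $\CI^n \subset \CP$, and $\CI = \CP$. For (2), let $r$ be the least integer for which the $r$-th Fitting ideal of $\CM$ is nonzero, and let $W$ be the closed subset defined by this ideal.
\end{proof}

\begin{cosa}\label{off}
For $F \in \D^-_\cc(\FX)$ and a prime $\ip \subset A$, put $F_\ip = F_A \otimes_A A_\ip$ and $F(\ip) = F_A \otimes^{\LL}_A \kappa(\ip)$. Let $W = V(\CI)$. We say that a property holds \emph{off $W$} if it holds on the scheme $\spec(A) \setminus V(\CI_A)$ for every chart. By faithful flatness, the properties we consider do not depend on the choice of charts.

We say that $F$ is \emph{supported on $W$} if it is zero off $W$. If $F$ is bounded, the annihilator of its homology defines a closed subset $\supp F$, and $\ip \in \supp F$ if and only if $F(\ip) \neq 0$. We write $\D^\bb_{\cc,W}(\FX)$ and $\Perf_W(\FX)$ for the subcategories of objects supported on $W$.

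The usual criterion for finite Tor-dimension shows that $F \in \D^-_\cc(\FX)$ is perfect off $W$ if and only if there is an integer $b$ such that $\h^i(F(\ip)) = 0$ for all $i < -b$ and all $\ip \notin W$.
\end{cosa}

\begin{defn}
An object $F \in \D^\bb_{\cc,W}(\FX)$ is \emph{$W$-approximable} if for every $m$ there is a map $P \to F$ with $P \in \Perf_W(\FX)$ whose cone lies in $\D^{\leq -m}$. The closed subset $W$ \emph{has approximations} if all objects of $\D^\bb_{\cc,W}(\FX)$ are $W$-approximable.
\end{defn}

\begin{lem}\label{devissage}
A closed subset $W$ has approximations provided that, for every $\FT \in W$, every coherent $\CO_\FT$-module is $W$-approximable.
\end{lem}

\begin{proof}
A coherent sheaf supported on $W$ is killed by a product of ideals of points of $W$. So it has a finite filtration with quotients as in the statement, and it suffices to see that $W$-approximable objects are stable for cones.

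Let $f \colon F_1 \to F_2$ be a map between two of them. Choose $P_1 \to F_1$ with cone in $\D^{\leq -m}$, and then $P_2 \to F_2$ with cone in $\D^{\leq -m'}$, where $m' \gg m$. By \eqref{vanish}, $f$ lifts to a map $g \colon P_1 \to P_2$. By the five lemma, a map $\cone(g) \to \cone(f)$ completing the square is an isomorphism on $\CH^i$ for $i \geq 2-m$.
\end{proof}

\section{Ghost maps}

A map in the derived category that vanishes on every chart need not vanish, but a long composite of such maps does. We need a version of this familiar ghost lemma (cf.\ \cite{chr}) that ignores a closed subset $W$. It will be essential that the length of the composite does not depend on $W$. From now on we put
\[ s := 2d+1. \]
In this section $W = V(\CI)$ is a closed subset of $\Zar(\FX)$.

\begin{lem}\label{ghost}
Let $F_s \to \dots \to F_1 \to F_0$ be maps in $\D^-_\cc(\FX)$, and let $G \in \D^\bb_\cc(\FX)$. Suppose that the maps
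\[ \sext^{-j}(F_j,G) \lto \sext^{-j}(F_{j+1},G), \qquad 0 \leq j < s, \]
vanish off $W$. Then for every $\alpha \colon F_0 \to G$ the composite $\CI^\ell \otimes F_s \to F_0 \to G$ is zero for $\ell \gg 0$.
\end{lem}

\begin{proof}
Consider the homological functor $h(M) = \varinjlim_\ell \Hom(\CI^\ell, M)$. For a coherent sheaf $\CM$, fact (b) gives a spectral sequence
\[ \h^p\big(\FX, \varinjlim\nolimits_\ell \sext^q(\CI^\ell, \CM)\big) \Rightarrow h(\CM[p+q]). \]
Suppose that $q > d$, or that $\CM$ is supported on $W$. By \eqref{deligne}, the finite modules $\Ext^q_A(\CI_A^\ell, \CM_A)$ have direct limit zero. Each of them is therefore killed by a transition map, and the direct limit of sheaves is zero too. It follows that $h$ vanishes on shifts of coherent sheaves supported on $W$, and also on $\D^\bb_\cc \cap \D^{\leq -s}$.

Put $M_j = \R\shom(F_j,G) \in \D^+_\cc(\FX)$, and let $\alpha_j \in h(M_j)$ be the class defined by $\alpha$. We claim that $\alpha_j$ lifts to $h(\tau_{\leq -j}M_j)$. For $j = 0$ this holds because $\alpha$ is a map $\CO_\FX \to M_0$. By hypothesis, the composite
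\[ \tau_{\leq -j}M_j \lto \tau_{\leq -j}M_{j+1} \lto \CH^{-j}(M_{j+1})[j] \]
factors through a shift of a coherent sheaf supported on $W$, so $h$ takes it to zero. Hence the claim for $j$ implies the claim for $j+1$. For $j = s$ it gives $\alpha_s = 0$, which is the assertion.
\end{proof}

\begin{lem}\label{torsion}
Let $C \in \D^\bb_\cc(\FX)$, and let $a$ be an integer such that $C \in \D^{< a-d}$ off $W$. Let $\iota \colon \FX_\ell \to \FX$ be the closed subscheme defined by $\CI^\ell$. For $\ell \gg 0$ there are $G \in \D^\bb_\cc(\FX_\ell) \cap \D^{\leq a}$ and a map $\iota_*G \to C$ that is surjective on $\CH^a$.
\end{lem}

\begin{proof}
Take $G = \tau_{\leq a}\R\shom(\CO_\FX/\CI^\ell, C)$. On a chart, with $I = \CI_A$ and $U = \spec(A) \setminus V(I)$, formula \eqref{deligne} gives an exact sequence
\[ \varinjlim\nolimits_\ell \Ext^a_A(A/I^\ell, C_A) \lto \h^a(C_A) \lto \h^a(U, \widetilde{C_A}). \]
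The last term is zero because $\dim U \leq d$, and the middle term is a finite module.
\end{proof}

\begin{lem}\label{finish}
Suppose that $W$ has approximations. If $C \in \D^\bb_\cc(\FX)$ lies in $\D^{\leq -m}$ off $W$, there is a map $Q \to C$ with $Q \in \Perf_W(\FX)$ whose cone lies in $\D^{\leq d-m}$.
\end{lem}

\begin{proof}
Suppose that $C \in \D^{\leq a}$ with $a > d-m$. Take $\iota_*G \to C$ as in Lemma \ref{torsion}, and an approximation $Q_1 \to \iota_*G$ with cone in $\D^{\leq a-2}$. Then $Q_1 \in \D^{\leq a}$ and $Q_1 \to C$ is surjective on $\CH^a$. Its cone $C_1$ lies in $\D^{\leq a-1}$ and is isomorphic to $C$ off $W$. Repeating this, we get maps $C \to C_1 \to \dots \to C_r$ with $C_r \in \D^{\leq d-m}$. By the octahedral axiom, the fibre $Q$ of the composite is an iterated extension of the $Q_i$.
\end{proof}

\section{Extension of perfect complexes}

The following result replaces the extension theorem of Thomason and Trobaugh. As explained in the introduction, it is modelled on \cite[Proposition 3.3]{ef}.

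\begin{prop}\label{extend}
Let $W' \subset W$ be closed subsets of $\Zar(\FX)$, and suppose that $W'$ has approximations. Let $F \in \D^\bb_{\cc,W}(\FX)$ be perfect off $W'$. Then there is a map $P \to F$ with $P \in \Perf_W(\FX)$ which becomes isomorphic to the projection $F \oplus F[1] \to F$ in the quotient $\D^\bb_\cc(\FX)/\D^\bb_{\cc,W'}(\FX)$.
\end{prop}

\begin{proof}
Let $W' = V(\CI)$. We show first that, for $\ell \gg 0$, the map $\CI^\ell \otimes F \to F$ factors on every chart through a perfect complex. Represent $F_A$ by a bounded above complex $L$ of finite free modules. For $t \gg 0$, brutal truncation gives a triangle
\[ L^{> -t} \lto F_A \lto M[t] \overset{+}{\lto} \]
with $M$ a module. Since $F$ is perfect off $W'$, the complex $\R\!\Hom_A(F_A,M[t])$ lies in $\D^{< -d}$ off $W'$ once $t$ is large enough. By \eqref{deligne}, the map $F_A \to M[t]$ then vanishes on $\CI_A^\ell \otimes F_A$ for $\ell \gg 0$. This gives a factorization through $L^{> -t}$.

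Fix such an $\ell$. By \eqref{vanish}, the map $\CO_\FX \to \CO_\FX/\CI^\ell$ lifts to a sufficiently good approximation $K \to \CO_\FX/\CI^\ell$, where $K \in \Perf_{W'}(\FX)$. Let $E$ be the fibre of $\CO_\FX \to K$. It is perfect, and $E \to \CO_\FX$ factors through $\CI^\ell$. Put $F_j = E^{\otimes j} \otimes F$. Tensoring the map $E \otimes F \to F$ with powers of $E$ gives maps
\[ F_{s+1} \overset{\gamma}{\lto} F_s \lto \cdots \lto F_1 \lto F_0 = F \]
in $\D^\bb_{\cc,W}(\FX)$. Each has its cone supported on $W'$, and each factors on every chart through a perfect complex. Let $\beta \colon F_s \to F$ be the composite.

Only finitely many perfect complexes occur in these factorizations, so they all have Tor-amplitude $\geq -b$ for some $b$. Fix $m > b + 2d$. For $N \in \D^\bb_\cc \cap \D^{\leq -m}$ and $0 \leq j < s$, the map $\sext^{-j}(F_j,N) \to \sext^{-j}(F_{j+1},N)$ is then zero. By Lemma \ref{ghost}, applied to the unit ideal, every map $F \to N$ is killed by $\beta$.

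Now let $C = \cone(\beta\gamma)$, which is supported on $W'$. Choose $Q \to C$ with $Q \in \Perf_{W'}(\FX)$ and with cone in $\D^{\leq -m}$. By the last paragraph, the composite $F_s \to F \to C$ lifts to a map $F_s \to Q$. Let $u \colon F' \to F_s$ be its fibre. The composite of $\beta u$ with $F \to C$ is zero, so $\beta u = \beta\gamma v$ for some $v \colon F' \to F_{s+1}$. Define
\[ P := \cone(u - \gamma v \colon F' \to F_s) \in \D^\bb_{\cc,W}(\FX). \]

The cone of $u$ is perfect, and $\gamma v$ factors on every chart through a perfect complex. So there is a bound, independent of the prime $\ip$, below which $u(\ip)$ is bijective and $(\gamma v)(\ip)$ is zero on homology. By \ref{off}, $P$ is perfect.

Since $\beta(u - \gamma v) = 0$, the map $\beta$ extends to $P \to F$. In the quotient category $\beta$ and $u$ are invertible, and so $u - \gamma v$ is zero. There $P \to F$ is a split epimorphism with kernel $F'[1] \cong F[1]$.
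\end{proof}

\section{Subschemes with a retraction}

Throughout this section $\FT \subset \FY$ is an integral closed subscheme with ideal $\CJ$, and $q \colon \FY \to \FT$ is a morphism that restricts to the identity of $\FT$. Let $\FT_n$ be the closed subscheme defined by $\CJ^n$, and let $q_n \colon \FT_n \to \FT$ be the restriction of $q$. Filtering by powers of $\CJ$, we see that every coherent sheaf on $\FT_n$ is a coherent $\CO_\FT$-module through $q_n$.

We say that a property holds \emph{generically} if it holds off some proper closed subset of $\Zar(\FT)$. As $\Zar(\FT)$ is irreducible, a finite union of such subsets is again proper. The charts and the numbers $d$ and $s$ refer to $\FY$.

\begin{prop}\label{koszul}
For every $n \geq 1$ there is a complex $Y \in \D^-_\cc(\FY) \cap \D^{\leq 0}$ which is supported on $\Zar(\FT)$, is generically perfect, and satisfies $\CH^0(Y) \cong \CO_\FY/\CJ^n$.
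\end{prop}

\begin{proof}
\emph{Step 1: choice of constants.} On each chart write $J = \CJ_A$, and let $K_A$ be the Koszul complex on a finite set of generators of $J^n$. For $i \geq 0$, the identity of $K_A \otimes J^i$ corresponds to a map $J^i \to K_A^\vee \otimes K_A \otimes J^i$. Its target is bounded and is acyclic outside $V(J)$. By \eqref{deligne}, the map vanishes on a higher power of $J$. So there is a strictly increasing function $\theta$, with $\theta(0) \geq n$, such that
\[ K_A \otimes J^{\theta(i)} \lto K_A \otimes J^i \]
is zero in $\D(A)$ for all $i$ and all charts. Put $\sigma = \theta \circ \theta$. Then for $i \leq j$
\begin{equation}\label{null}
K_A \otimes (J^{\sigma(i)}/J^{\sigma(j)}) \lto K_A \otimes (J^i/J^j) \quad \text{is zero in } \D(A).
\end{equation}
Indeed, the map passes through $K_A \otimes (J^{\theta(i)}/J^{\theta(j)})$. The first of the two factors lifts to $K_A \otimes J^{\theta(i)}$, because its composite with the connecting map to $K_A \otimes J^{\theta(j)}[1]$ is zero. The second factor vanishes on $K_A \otimes J^{\theta(i)}$.

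Put $a = \sigma^s(0) \geq n$, and let $K'_A$ be the Koszul complex on generators of $J^a$. By \eqref{deligne} again, there is $b > a$ such that on every chart the unit $A \to K'_A$ factors through $A/J^b$. The projection then factors in $\D(A)$ as
\begin{equation}\label{compact}
A/J^b \lto K'_A \lto A/J^a.
\end{equation}
Finally, put $N = \sigma^s(b)$.

\emph{Step 2: Koszul complexes on $\FT_N$.} Let $\CE = \CJ^n/\CJ^N$, regarded as a coherent $\CO_\FT$-module through $q_N$. For $0 \leq i \leq j \leq N$, define a complex $\CK(i,j)$ by
\[ \CK(i,j)^{-r} = \textstyle\bigwedge^r_{\CO_\FT}\CE \otimes_{\CO_\FT} (\CJ^i/\CJ^j). \]
Here the exterior powers and the tensor product are not derived. The differential is
\[ e_1 \wedge \dots \wedge e_r \otimes x \longmapsto \textstyle\sum_t (-1)^{t-1} e_1 \wedge \dots \wedge \widehat{e_t} \wedge \dots \wedge e_r \otimes e_t x. \]
With $\CO_\FY$ acting on the last factor, this is a bounded complex of coherent sheaves supported on $\Zar(\FT)$. There are evident maps $\CK(i',j') \to \CK(i,j)$ for $i' \geq i$ and $j' \geq j$.

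By Lemma \ref{generic}, $\CE$ is free of some rank $e$ over $\CO_\FT$ off a proper closed subset $W = V(\CI)$ of $\Zar(\FT)$. Let $\ip \in \Zar(\FT) \setminus W$. Lift a basis of $\CE_\ip$ to elements $x_1, \dots, x_e$ of $J^nA_\ip$, and let $K(x)$ be their Koszul complex over $A_\ip$. Then
\begin{equation}\label{stalk}
\CK(i,j)_\ip \cong K(x) \otimes (J^i/J^j)_\ip,
\end{equation}
compatibly with the maps above. Since $N > n$, the $x_t$ generate $J^nA_\ip$ by Nakayama's lemma. Thus $K(x)$ and $(K_A)_\ip$ are Koszul complexes on two generating sets of the same ideal. Their tensor product is a sum of shifts of either one, so $K(x)$ is a direct summand of a sum of shifts of $(K_A)_\ip$. By \eqref{null}, the maps $\CK(\sigma(i),\sigma(j))_\ip \to \CK(i,j)_\ip$ are zero in $\D(A_\ip)$. This is trivially true for $\ip \notin \Zar(\FT)$ as well.

Apply Lemma \ref{ghost} to $F_j = \CK(\sigma^j(0), \sigma^j(b))$, with $G = F_0$ and $\alpha$ the identity. We conclude that, for some $\ell$, the composite
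\begin{equation}\label{zero}
\CI^\ell \otimes \CK(a,N) \lto \CK(0,N) \lto \CK(0,b) \quad \text{is zero in } \D(\FY).
\end{equation}

\emph{Step 3: the complex $Y$.} Let $w \colon \CK(0,N) \to C$ be the cone of the first map in \eqref{zero}. Then $C \in \D^-_\cc \cap \D^{\leq 0}$ is supported on $\Zar(\FT)$, and $w$ is surjective on $\CH^0$. We extend the projection $\CK(0,N) \to \CK(0,a)$ to $C$ in two ways. The first is
\[ u \colon C \lto \cone\big(\CK(a,N) \to \CK(0,N)\big) \lto \CK(0,a), \]
which is an isomorphism off $W$ by \eqref{stalk}. For the second, \eqref{zero} allows us to extend $\CK(0,N) \to \CK(0,b)$ to $C$, and we take the composite
\[ c \colon C \lto \CK(0,b) \lto \CK(0,a). \]

Put $Y = \cone(u-c)$. It lies in $\D^-_\cc \cap \D^{\leq 0}$ and is supported on $\Zar(\FT)$. Since $uw = cw$, the map $u-c$ is zero on $\CH^0$. Therefore
\[ \CH^0(Y) = \CH^0(\CK(0,a)) = \CO_\FY/(\CJ^a + \CJ^n) = \CO_\FY/\CJ^n. \]
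Let $\ip \in \Zar(\FT) \setminus W$. By \eqref{compact} and \eqref{stalk}, $c_\ip$ factors through the perfect complex $K(x) \otimes (K'_A)_\ip$, whose length is bounded independently of $\ip$. Since $u_\ip$ is invertible, $(u-c)(\ip)$ is bijective on homology below a bound independent of $\ip$. By \ref{off}, $Y$ is perfect off $W$.
\end{proof}

\begin{rem}
The sheaf $\CE$, its rank and the subset $W$ all depend on $N$. There is no circularity, because $\theta$ and $s$, and hence $N$, were chosen without reference to them.
\end{rem}

\begin{prop}\label{retract}
If every proper closed subset of $\Zar(\FT)$ has approximations in $\FY$, then so does $\Zar(\FT)$.
\end{prop}

\begin{proof}
Write $W = \Zar(\FT)$. We claim that if $F \in \D^\bb_{\cc,W}(\FY)$ lies generically in $\D^{\leq a}$, then there is a map $P \to F$ with $P \in \Perf_W(\FY)$ whose cone lies generically in $\D^{\leq a-1}$. We may assume that $a = 0$.

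Since $F$ is zero off $W$, Lemma \ref{torsion} gives an integer $n$, a complex $G \in \D^\bb_\cc(\FT_n) \cap \D^{\leq 0}$, and a map $\iota_*G \to F$ that is surjective on $\CH^0$. Here $\iota$ is the inclusion of $\FT_n$. Put $V = q_{n*}G \in \D^\bb_\cc(\FT)$. By Lemma \ref{generic}, applied to its homology, $V$ is generically perfect over $\FT$. Take $Y$ as in Proposition \ref{koszul}, and consider the composite
\[ M := Y \otimes \LL q^*V \lto \iota_*\CO_{\FT_n} \otimes \LL q^*V \cong \iota_*\LL q_n^*q_{n*}G \lto \iota_*G \lto F. \]
Each arrow is surjective on $\CH^0$. The complex $M$ lies in $\D^-_\cc \cap \D^{\leq 0}$ and is supported on $W$. For $\ip \in W$ we have $M(\ip) = Y(\ip) \otimes V(\ip)$, because $q$ is a retraction. Hence $M$ is perfect off a proper closed subset $W' \subset W$.

For $t \gg 0$, the map $M \to F$ factors through the bounded complex $M' = \tau_{\geq -t}M$, and $M \to M'$ is an isomorphism off $W'$. Let $P \to M'$ be given by Proposition \ref{extend}. Off $W'$ this map is the projection $M' \oplus M'[1] \to M'$. So, off $W'$, the complex $P$ lies in $\D^{\leq 0}$ and $P \to F$ is surjective on $\CH^0$. This proves the claim.

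Now let $F \in \D^\bb_{\cc,W}(\FY)$ and $m$ be arbitrary. Applying the claim finitely many times, we get a map $F \to C$ with fibre in $\Perf_W(\FY)$ such that $C \in \D^{\leq -m-d}$ off a proper closed subset of $W$. That subset has approximations. So Lemma \ref{finish} gives a map $C \to C'$ with fibre in $\Perf_W(\FY)$ and with $C' \in \D^{\leq -m}$. The fibre of $F \to C'$ is the required approximation.
\end{proof}

\section{The approximation theorem}

\begin{cosa}
Recall from \cite{dfs} that a noetherian formal scheme over a ring $R$ is of \emph{pseudo-finite type} if the scheme cut out by an ideal of definition is of finite type over $R$. In this paper we call $\FX$ \emph{admissible} if it is flat and of pseudo-finite type over a ring $R$ which is a field or a Dedekind domain. Over a field, flatness is automatic. Formal schemes topologically of finite type over a quotient of $k[[t_1, \dots, t_n]]$ are admissible, and so are the flat formal $\mathbb{Z}_p$-schemes topologically of finite type. The class is stable for completion along closed subsets.

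If $\spf(A)$ is open in an admissible formal scheme, then $A$ is a quotient of a ring $R[x_1, \dots, x_r][[t_1, \dots, t_n]]$, where the $t_i$ generate an ideal of definition. In particular $A$ has finite dimension, as required in \ref{charts}.
\end{cosa}

\begin{lem}\label{product}
Let $\FX$ be admissible and let $\FT \in \Zar(\FX)$. There are an admissible formal scheme $\FY$, a closed embedding $\delta \colon \FT \to \FY$ with a retraction, and a morphism $p \colon \FY \to \FX$ such that $p\delta$ is the inclusion of $\FT$. Moreover, $\R p_*$ restricts to a functor
\[ \D^\bb_{\cc,\Zar(\FT)}(\FY) \lto \D^\bb_{\cc,\Zar(\FT)}(\FX) \]
which commutes with homology and preserves perfect complexes.
\end{lem}

\begin{proof}
Since $\FT$ is integral, the kernel $\iq$ of $R \to \Gamma(\FT,\CO_\FT)$ is a prime ideal, and the annihilator in $\CO_\FT$ of an element of $R \setminus \iq$ is zero. Thus $R' = R/\iq$ is a field or a Dedekind domain, and $\FT$ is flat over it. Let $\FX' = \FX \times_R R'$, which is also flat over $R'$.

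For a chart $\FU = \spf(A)$ of $\FX$, write $A' = A/\iq A$ and $\FU \cap \FT = \spf(B)$, and put $S = A' \mathbin{\widehat{\otimes}}_{R'} B$. Present $A'$ as a quotient of $R'[x][[t]]$ as above. Then
\[ S = A' \otimes_{R'[x][[t]]} B\{x\}[[t]], \]
where $B\{x\}$ is the completion of $B[x]$. The ring $B\{x\}$ is noetherian and flat over $R'[x]$, so $B\{x\}[[t]]$ is flat over $R'[x][[t]]$. Therefore $S$ is noetherian and flat over $A'$. Since $A$ is flat over $R$, the module $A'$ has projective dimension at most one over $A$. Hence $S$ has finite Tor-dimension over $A$.

Let $\FY$ be the union of the open subsets $\spf(S)$ of $\FX' \times_{R'} \FT$. It is admissible over $R'$. Let $\delta$ be the graph of the inclusion of $\FT$, and let $p$ be the first projection. The maps $S \to B$ are surjective, so $\delta$ is a closed embedding in $\FY$. The second projection is a retraction.

The map $p$ restricts to a closed embedding of $\delta(|\FT|)$ in $|\FX|$. So it has no higher direct images on sheaves supported on this subset. If $\CM$ is a coherent sheaf on $\FY$ killed by a power of the ideal of $\FT$, then $p_*\CM$ has a finite filtration whose quotients are coherent $\CO_\FT$-modules. This gives the restricted functor and shows that it commutes with homology.

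Finally, let $P \in \Perf_{\Zar(\FT)}(\FY)$. The open subset $\spf(S)$ contains $p^{-1}(\FU) \cap \delta(|\FT|)$, so $(\R p_*P)_A$ is the perfect $S$-complex $P_S$, regarded over $A$. It has finite Tor-dimension over $A$, and its homology is finite over $A$. Hence it is perfect.
\end{proof}

\begin{thm}\label{approx}
Let $\FX$ be an admissible formal scheme. Every closed subset of $\Zar(\FX)$ has approximations.
\end{thm}

\begin{proof}
By Lemma \ref{devissage}, it is enough to prove the following statement for every $\FT \in \Zar(\FX)$: \emph{for every closed embedding of $\FT$ in an admissible formal scheme $\FX_1$, the subset $\Zar(\FT)$ has approximations in $\FX_1$.} By noetherian induction we may assume it for all the points of $\Zar(\FT)$ other than $\FT$.

Apply Lemma \ref{product} to $\FT \subset \FX_1$. By the induction hypothesis and Lemma \ref{devissage}, every proper closed subset of $\Zar(\FT)$ has approximations in $\FY$. By Proposition \ref{retract}, so does $\Zar(\FT)$. Let $\CM$ be a coherent $\CO_\FT$-module. The functor $\R p_*$ takes approximations of $\delta_*\CM$ on $\FY$ to approximations of $\CM$ on $\FX_1$. We conclude by Lemma \ref{devissage}.
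\end{proof}

\begin{cor}\label{supports}
On an admissible formal scheme $\FX$, every coherent sheaf is $\CH^0$ of a perfect complex in $\D^{\leq 0}$ with the same support. Every closed subset of $\Zar(\FX)$ is the support of a perfect complex.
\end{cor}

\begin{proof}
Take an approximation with cone in $\D^{\leq -2}$. For the second assertion, apply the first to $\CO_\FX/\CI$.
\end{proof}

We also obtain a counterpart of the localization theorem of \cite{tt}.

\begin{cor}\label{localization}
Let $\FX$ be admissible and let $W \subset \Zar(\FX)$ be closed. The functor
\[ \Perf(\FX)/\Perf_W(\FX) \lto \D^\bb_\cc(\FX)/\D^\bb_{\cc,W}(\FX) \]
is fully faithful. A complex $F \in \D^\bb_\cc(\FX)$ is perfect off $W$ if and only if $F \oplus F[1]$ belongs to its essential image.
\end{cor}

\begin{proof}
By Theorem \ref{approx} and \eqref{vanish}, every map from a perfect complex to an object of $\D^\bb_{\cc,W}(\FX)$ factors through an object of $\Perf_W(\FX)$. This is Verdier's criterion for full faithfulness \cite[II.2.3]{ver}. In the second assertion, ``if'' is clear and ``only if'' follows from Proposition \ref{extend}.
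\end{proof}

\section{A unital stable homotopy category}

We begin by identifying the strongly dualizable objects of $\D_\qct(\FX)$. Let $\BG = \R\varGamma'_\FX$ be the derived torsion functor, so that $\BG\CO_\FX$ is the unit of $\D_\qct(\FX)$.

\begin{prop}\label{dual}
The functor $\BG$ is a tensor equivalence from $\Perf(\FX)$ to the category of strongly dualizable objects of $\D_\qct(\FX)$.
\end{prop}

\begin{proof}
The functor $\BG \cong \BG\CO_\FX \otimes -$ is monoidal, so it takes perfect complexes to strongly dualizable objects. Let $\BL = \R\shom(\BG\CO_\FX, -)$ be its right adjoint. By \cite[Proposition 6.2.1 and Remarks 6.3.1]{dfs}, the map $P \to \BL\BG P$ is invertible for $P \in \D_\cc(\FX)$, and $\BG\BL M \to M$ is invertible for $M \in \D_\qct(\FX)$. So $\BG$ is fully faithful on $\Perf(\FX)$, and it remains to see that $\BL M$ is perfect when $M$ is strongly dualizable.

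This is a local question, so let $\FX = \spf(A)$ with $A$ an $I$-adic ring. Then $\D_\qct(\FX)$ is tensor equivalent to the category of complexes of $A$-modules with $I$-torsion homology \cite[Proposition 5.2.4]{dfs}. By \cite{bs}, every strongly dualizable object of the latter is the derived torsion of a perfect complex of $A$-modules. Thus $M \cong \BG P$ with $P$ perfect, and $\BL M \cong P$.
\end{proof}

\begin{cosa}
Regard $\Perf(\FX)$ as a small stable symmetric monoidal $\infty$-category, and let $\T(\FX)$ be the homotopy category of its ind-completion \cite[Corollary 4.8.1.14]{ha}. This way of enlarging a category of dualizable objects is discussed in \cite{bs}, where it is attributed to Naumann, Pol and Ramzi. An object of $\T(\FX)$ may be viewed as a filtered colimit of perfect complexes, or as an exact contravariant functor from $\Perf(\FX)$ to spectra. For an ordinary scheme $X$ one gets $\D_\qc(X)$, and for $\spf(A)$ one gets $\D(A)$.
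\end{cosa}

\begin{thm}\label{unital}
Let $\FX$ be an admissible formal scheme.
\begin{enumerate}
\item $\T(\FX)$ is a unital algebraic stable homotopy category, and its compact objects are the perfect complexes.
\item $\D_\qct(\FX)$ is equivalent to the localizing ideal generated by $\Perf_{|\FX|}(\FX)$.
\item The inclusion of $\Perf(\FX)$ extends to a fully faithful triangulated functor $\D^\bb_\cc(\FX) \to \T(\FX)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two assertions are formal. By construction $\T(\FX)$ is closed symmetric monoidal and is compactly generated by $\Perf(\FX)$, which is idempotent complete, contains the unit, and consists of strongly dualizable objects. Brown representability follows from compact generation. This gives (1).

The inclusion of $\Perf(\FX)$ in $\D(\FX)$ extends to a tensor functor $\T(\FX) \to \D(\FX)$ that preserves coproducts. By \cite[\S 6]{ajpv}, $\D_\qct(\FX)$ is compactly generated, with compact objects $\Perf_{|\FX|}(\FX)$. So the functor maps the compact generators of the ideal in (2) fully faithfully onto compact generators of $\D_\qct(\FX)$, and it restricts to an equivalence.

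For (3), send $F$ to the functor $hF = \R\!\Hom(-,F)$. By Theorem \ref{approx} and \eqref{vanish}, there is a sequence of perfect complexes $P_1 \to P_2 \to \cdots$ with compatible maps $P_m \to F$ whose cones lie in $\D^{\leq -m}$. For $P$ perfect, $\Hom(P,P_m) \to \Hom(P,F)$ is bijective for $m \gg 0$, by \eqref{vanish}. Hence $hF$ is the homotopy colimit of the $P_m$. For $G \in \D^\bb_\cc(\FX)$ and fixed $i$, the map $\Hom(F,G[i]) \to \Hom(P_m,G[i])$ is bijective for $m \gg 0$, because $G$ is bounded below. The Milnor sequence now gives $\Hom(hF,hG) = \Hom(F,G)$.
\end{proof}

\begin{cosa}\label{fields}
\textbf{Residue objects}. With Corollary \ref{supports} in hand, the classification follows the pattern of \cite{Nct}; see also \cite{bhsz} for general descent results of this kind.

For a chart $\FU = \spf(A)$, the functor $P \mapsto P_A$ extends to a tensor functor $\rho_A^* \colon \T(\FX) \to \D(A)$ that preserves coproducts. For a prime $\ip \subset A$ put $M(\ip) = \rho_A^*M \otimes^{\LL}_A \kappa(\ip)$. The right adjoint $\rho_{A*}$ preserves coproducts and satisfies the projection formula \cite[\S 2]{bds}. Define
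\[ k_\ip := \rho_{A*}\kappa(\ip). \]
This object is nonzero, since $\Hom(\one,k_\ip) = \kappa(\ip)$. By the projection formula, $M \otimes k_\ip$ is a coproduct of shifts of $k_\ip$, indexed by a homogeneous basis of the homology of $M(\ip)$. We put
\[ \supp M := \{\pi(\ip) \,/\, M(\ip) \neq 0\} \subset \Zar(\FX). \]
For perfect complexes this agrees with \ref{off}.
\end{cosa}

\begin{lem}\label{residue}
Let $\FX$ be admissible and let $M \in \T(\FX)$.
\begin{enumerate}
\item If $\pi(\ip) = \pi(\iq)$, then $M(\ip) = 0$ if and only if $M(\iq) = 0$.
\item The localizing ideal generated by $M$ is the one generated by the objects $k_\ip$ with $\ip \in \supp M$.
\item $\supp k_\ip = \{\pi(\ip)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\FT = \pi(\ip)$, so that $\ip$ lies in no proper closed subset of $\Zar(\FT)$. For $P$ perfect, Lemma \ref{generic} shows that $\dim \h^i(P(\ip))$ is the generic rank of $\CH^i(P \otimes \CO_\FT)$. So it depends only on $\FT$. If $f \colon P \to Q$ is a map of perfect complexes, then $f(\ip) = 0$ exactly when the total dimension of the homology of $\cone(f)(\ip)$ is the sum of those of $P(\ip)$ and $Q(\ip)$. This condition, too, depends only on $\FT$. Now write $M$ as a filtered colimit of perfect complexes $P_\lambda$. Then $M(\ip) = 0$ if and only if for every $\lambda$ some transition map $f \colon P_\lambda \to P_\mu$ satisfies $f(\ip) = 0$.

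(2) For an open subset $\FV \subset \FX$, let $\one_\FV \in \T(\FX)$ be the functor $P \mapsto \R\!\Hom(P|_\FV, \CO_\FV)$. Then $\one_\FX = \one$. If $\FV$ is contained in the chart $\spf(A)$, then $\one_\FV = \rho_{A*}\R\Gamma(\FV,\CO_\FX)$. The Mayer--Vietoris triangles
\[ \one_{\FV \cup \FU} \lto \one_\FV \oplus \one_\FU \lto \one_{\FV \cap \FU} \overset{+}{\lto} \]
show, by induction on the number of charts, that $\one$ lies in the triangulated subcategory generated by the images of the $\rho_{A*}$. The residue fields generate $\D(A)$ as a localizing subcategory \cite[Theorem 2.8]{Nct}. So $\one$ lies in the localizing subcategory generated by all the $k_\ip$, and $M$ lies in the one generated by the objects $M \otimes k_\ip$. By (1) and \ref{fields}, $M \otimes k_\ip$ is zero if $\ip \notin \supp M$, and is a nonempty coproduct of shifts of $k_\ip$ otherwise.

(3) The support of $k_\ip$ is not empty, by (2). Suppose that $\pi(\ip) \neq \pi(\iq)$. Some closed subset contains exactly one of these two points, and by Corollary \ref{supports} it is the support of a perfect complex $P$. If it contains $\pi(\ip)$, then a shift of $k_\ip$ is a direct summand of $P \otimes k_\ip$, while $P \otimes k_\iq = 0$. Hence $k_\ip \otimes k_\iq = 0$. The same holds in the other case, by symmetry. By \ref{fields} it follows that $k_\ip(\iq) = 0$.
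\end{proof}

\begin{thm}\label{main}
Let $\FX$ be an admissible formal scheme. For $W \subset \Zar(\FX)$, let $\T_W$ be the full subcategory of objects $M \in \T(\FX)$ with $\supp M \subset W$.
\begin{enumerate}
\item The map $W \mapsto \T_W$ is a bijection from the subsets of $\Zar(\FX)$ to the localizing ideals of $\T(\FX)$.
\item The map $W \mapsto \T_W \cap \Perf(\FX)$ is a bijection from the specialization-closed subsets of $\Zar(\FX)$ to the thick ideals of $\Perf(\FX)$.
\item The ideal $\T_W$ is smashing if and only if $W$ is specialization-closed, and in this case it is generated by perfect complexes.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The subcategory $\T_W$ is the intersection of the kernels of the functors $M \mapsto M(\ip)$ for $\ip \notin W$, so it is a localizing ideal. By Lemma \ref{residue}(2), any localizing ideal equals $\T_W$, where $W$ is the union of the supports of its objects. By Lemma \ref{residue}(3) and the surjectivity of $\pi$, the ideal $\T_W$ determines $W$.

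(2) Let $\mathsf{C} \subset \Perf(\FX)$ be a thick ideal, and let $W$ be the union of the supports of its objects. Then $W$ is specialization-closed. The localizing subcategory generated by $\mathsf{C}$ is an ideal, and by (1) it equals $\T_W$. Its compact objects are those of $\mathsf{C}$ by \cite[Lemma 2.2]{Ntty}, so $\mathsf{C} = \T_W \cap \Perf(\FX)$. Conversely, Corollary \ref{supports} shows that a specialization-closed subset $W$ is the union of the supports of the objects of $\T_W \cap \Perf(\FX)$.

(3) If $W$ is specialization-closed, we have just seen that $\T_W$ is generated by compact objects, and so it is smashing. Conversely, let $\T_W$ be smashing. There is a triangle $e \to \one \to f \overset{+}{\to}$ with $e \otimes f = 0$ and $\T_W = e \otimes \T(\FX)$; see \cite[\S 3.3]{hps}. In particular $W = \supp e$. The functor $\rho_A^*$ takes this triangle to one of the same kind in $\D(A)$. By the telescope theorem for noetherian rings \cite[Theorem 3.3]{Nct}, the set of primes $\ip \subset A$ with $e(\ip) \neq 0$ is specialization-closed in $\spec(A)$.

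Let $\FT \in W$, with ideal $\CP$, and let $\FT' \in \Zar(\FT)$. Choose a prime $\ip' \subset A$ with $\pi(\ip') = \FT'$, and a prime $\ip \subset \ip'$ minimal over $\CP_A$. Then $\pi(\ip) = \FT$ by Lemma \ref{generic}, so $e(\ip) \neq 0$ by Lemma \ref{residue}(1). Hence $e(\ip') \neq 0$, and $\FT' \in W$.
\end{proof}

\begin{cor}\label{thick}
Let $\FX$ be an admissible formal scheme. The thick ideals of strongly dualizable objects of $\D_\qct(\FX)$ are in bijection with the specialization-closed subsets of $\Zar(\FX)$. The Balmer spectrum of this category of objects is homeomorphic to $\Zar(\FX)$.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{main}(2), read through Proposition \ref{dual}. For the second, a noetherian sober space whose supports classify the thick ideals is the spectrum, by \cite[Theorem 5.2]{bal}.
\end{proof}

\begin{rem}
The ideal $\T_{|\FX|}$ is $\D_\qct(\FX)$. So for subsets of $|\FX|$, Theorem \ref{main}(1) gives back the classification of \cite{ajs} in the admissible case.
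\end{rem}

\section{The case of rigid spaces}

Let $X$ be a quasi-compact quasi-separated rigid analytic space over a complete, nontrivially valued non-archimedean field $k$. The valuation need not be discrete. We regard $X$ as an adic space and take as charts the members of a finite affinoid covering. The definition in \ref{space} makes sense for $X$, and $\Zar(X)$ is the space of irreducible closed analytic subsets. Let $\T(X)$ be the homotopy category of the ind-completion of $\Perf(X)$.

\begin{thm}
Every closed subset of $\Zar(X)$ has approximations. In particular, every closed analytic subset of $X$ is the support of a perfect complex. The category $\D^\bb_\cc(X)$ embeds fully faithfully in $\T(X)$, the three assertions of Theorem \ref{main} hold for $X$, and the Balmer spectrum of $\Perf(X)$ is $\Zar(X)$.
\end{thm}

\begin{proof}
The proofs of these statements used only the facts (a), (b) and (c) of \ref{charts}, the finite dimension of the noetherian rings of the charts, and Lemma \ref{product}. We check them for $X$.

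Affinoid algebras are noetherian of finite dimension, which also gives (c). Fact (a) follows from the theorems of Tate and Kiehl and from the flatness of affinoid subdomains \cite{bgr}. The underlying space of $X$ is spectral and of finite Krull dimension. So its cohomology commutes with filtered direct limits, and it vanishes above that dimension by \cite{sch}. This gives (b) for a suitable $d$.

For Lemma \ref{product}, let $T \subset X$ be an integral closed subspace. Take the union in $X \times_k T$ of the affinoids $U \times_k (U \cap T)$, where $U$ runs through the charts. It is quasi-compact and quasi-separated, and it contains the graph of $T$ as a closed subspace and as a retract. For affinoid algebras $A$ and $B$, the ring $A \mathbin{\widehat{\otimes}}_k B$ is flat over $A$, because $- \mathbin{\widehat{\otimes}}_k B$ is exact on finite $A$-modules. The rest of the proof of the lemma is unchanged.
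\end{proof}

\end{document}
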